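# Bollobás–Erdős graphs of rational density without spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Reiher, Sharifzadeh and Staden used isoperimetry on complex spheres to construct Bollobás–Erdős-type graphs of every rational density. We give a short, elementary proof of their theorem. The vertices are words over a finite alphabet, and the cross edges come from a random bilinear form. A variance bound and a union bound replace all the spherical geometry. The same two lemmas give their multipartite counterexamples to the periodicity conjecture, with no auxiliary hypergraphs and no parity restriction.

## 1. Introduction

Let $\alpha_p(G)$ be the largest size of a vertex set of $G$ containing no $K_p$. Let $\mathsf{RT}_p(n,K_q,m)$ be the maximum number of edges in an $n$-vertex $K_q$-free graph with $\alpha_p\le m$, and put
$$\varrho_p(q)=\lim_{\varepsilon\to0}\lim_{n\to\infty}\mathsf{RT}_p(n,K_q,\varepsilon n)\Big/\binom n2 .$$

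Bollobás and Erdős [3] proved $\varrho_2(4)\ge 1/4$ by a construction on a high-dimensional sphere. The periodicity conjecture of Erdős, Hajnal, Simonovits, Sós and Szemerédi [5] predicts, in particular, that $\varrho_p(p+\ell+1)=\ell/(2p)$ for $1\le\ell\le p$. They proved the upper bound in small cases, including $\varrho_3(5)\le1/6$. Balogh and Lenz [1, 2] used products of spheres to obtain lower bounds that are powers of $1/2$.

Liu, Reiher, Sharifzadeh and Staden then proved the following theorem, which gives $\varrho_3(5)=1/6$.

**Theorem 1** ([7, Theorem 1.1]). *Let $1\le\ell<p$ be integers. For all sufficiently large $n$ there is a graph $G$ with vertex partition $W\cup Z$, $|W|=|Z|=n$, such that*
$$\alpha_p(G)=o(n),\qquad e(G[W]),\,e(G[Z])=o(n^2),\qquad e_G(W,Z)=(\ell/p-o(1))n^2 .$$
*If $\ell\le p/2$, then $G$ is $K_{p+\ell+1}$-free, and consequently $\varrho_p(p+\ell+1)\ge \ell/(2p)$.*

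The only earlier proof we know is the one in [7]. It rests on the spherical isoperimetric inequality, upper and lower estimates for spherical caps, and a partition of the sphere into small cells of equal measure. It also needs perturbation estimates to pass from the sphere to a finite graph, and Carathéodory's theorem.

**What is new.** Section 2 proves Theorem 1 in full with none of these tools, using only basic probability. The case $p=2$ is a sphere-free proof of the Bollobás–Erdős theorem. Section 3 uses the same lemmas to obtain the second construction of [7] and to extend it to an odd number of parts.

We keep the pattern of [7]. Inner edges join approximate rotations by roots of unity, and cross edges are decided by a sector of $\mathbb C$. Large cliques are excluded because the product of two error vectors is small. What changes is the space and the product.

**The idea.** Replace the sphere by the words of length $k$ whose letters are $p$-th roots of unity, and let "approximate" mean "up to $r$ letters". A variance bound gives sublinear $\alpha_p$ as soon as $r\gg\sqrt k$.

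The usual inner product fails here. On two typical words it has size about $\sqrt k$, but on two error vectors it can have size $r$. A *random* bilinear form has size about $k$ on two typical words, and size $O(r^{3/2}\sqrt{\log k})$ on *every* pair of error vectors. So $r=k^{0.6}$ meets both requirements.

## 2. Proof of Theorem 1

Throughout, $p$ is fixed, $k\to\infty$, and
$$r=\lfloor k^{0.6}\rfloor,\qquad \mu=k^{0.95}.$$
We assume $3r<k$. We write $d(x,x')$ for the number of coordinates in which the words $x$ and $x'$ differ.

### 2.1. The inner graph

Let $\Gamma$ be an abelian group of order $p\ge2$, written multiplicatively. It acts on $\Gamma^k$ by $gx=(gx_1,\dots,gx_k)$, and this action preserves $d$. Define a graph $B(\Gamma)$ on $\Gamma^k$ by
$$x\sim x'\iff d(x',gx)\le r\ \text{ for some } g\ne1 .$$
Since $d(x,gx)=k$ for $g\neq 1$, adjacent words are at distance at least $k-r>2r$. In particular there are no loops.

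**Lemma 2.**

(a) *If $X$ is a clique of $B(\Gamma)$ and $x^*\in X$, there is an injective labelling $\lambda:X\to\Gamma$ with $\lambda(x^*)=1$ and $d(x,\lambda(x)x^*)\le r$ for all $x\in X$. In particular $|X|\le p$.*

(b) *Every set $A\subseteq\Gamma^k$ of density $\alpha>4pk/r^2$ contains a $K_p$. Thus $\alpha_p(B(\Gamma))=o(p^k)$.*

*Proof.* (a) The labels exist by the definition of adjacency. Two words with the same label are at distance at most $2r$, so they are not adjacent.

(b) Let $x$ be uniform in $\Gamma^k$ and let $D(x)=\min_{a\in A}d(x,a)$. Changing one coordinate changes $D$ by at most $1$. Hence the $k$ increments of the martingale $\mathbb E[D\mid x_1,\dots,x_i]$ have absolute value at most $1$. They are orthogonal, so $\operatorname{Var}D\le k$. (This is the standard bounded-differences estimate; compare [4].)

Put $\beta=\mathbb P(D>r/2)$ and let $x'$ be an independent copy of $x$. Since $D=0$ on $A$,
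$$k\ge\operatorname{Var}D=\tfrac12\,\mathbb E\big(D(x)-D(x')\big)^2\ge\alpha\beta r^2/4 .$$
So $\beta<1/p$. Each $gx$ is uniform, so by the union bound some word $x$ has $D(gx)\le r/2$ for all $g\in\Gamma$.

Choose $a_g\in A$ within distance $r/2$ of $gx$. For $g\ne h$, both $a_g$ and $gh^{-1}a_h$ are within $r/2$ of $gx$, so $a_g\sim a_h$. The words $a_g$ therefore form a $K_p$. ∎

### 2.2. The random form

Now let $\omega=e^{2\pi i/p}$ and $\Gamma=\{1,\omega,\dots,\omega^{p-1}\}$, so that $\Gamma^k\subset\mathbb C^k$. Call a vector *sparse* if it equals $x-x'$ for some $x,x'\in\Gamma^k$ with $d(x,x')\le2r$.

Let $\xi$ be a standard complex Gaussian: its argument is uniform and $\mathbb P(|\xi|>s)=e^{-s^2}$. Take independent copies $\xi_{ij}$ and define the bilinear form
$$f(u,v)=\sum_{i,j=1}^k\xi_{ij}u_iv_j .$$
For fixed $u$ and $v$, the value $f(u,v)$ is distributed as $\|u\|_2\|v\|_2\,\xi$.

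**Lemma 3.** *With probability $1-o(1)$,*
$$|f(u,v)|\le\mu\quad\text{for all sparse }u,v. \tag{1}$$

*Proof.* A sparse vector is a sum of $2r$ vectors of the form $(g-h)e_i$, where $g,h\in\Gamma$ and $e_i$ is a standard basis vector. So there are at most $(kp^2)^{2r}$ sparse vectors. Each has at most $2r$ nonzero entries, of modulus at most $2$, and hence has squared norm at most $8r$. The probability that (1) fails is therefore at most
$$(kp^2)^{4r}e^{-\mu^2/(64r^2)}\le\exp\big(4k^{0.6}\log(kp^2)-k^{0.7}/64\big)=o(1).\qquad∎$$

### 2.3. The graph

First let $n=p^k$. Let $W$ and $Z$ be disjoint copies of $\Gamma^k$, each carrying the graph $B(\Gamma)$. Consider the open sector
$$S=\{se^{i\theta}: s>0,\ 0<\theta<2\pi\ell/p\}.$$

> Join $x\in W$ to $y\in Z$ if the closed disc of radius $\mu$ about $f(x,y)$ lies in $S$.

**Inner edges.** Lemma 2(b) gives $\alpha_p(G)=o(n)$. By Lemma 2(a), every neighbourhood in $B(\Gamma)$ is $K_p$-free, so it has size $o(n)$. Hence $W$ and $Z$ each span $o(n^2)$ edges.

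**Cross edges.** For words $x$ and $y$, the value $f(x,y)$ is distributed as $k\xi$. So the probability that $xy$ is an edge equals the probability that the disc of radius $\mu/k$ about $\xi$ lies in $S$. As $S$ is open and $\mu/k\to0$, this tends to $\mathbb P(\xi\in S)=\ell/p$.

By Lemma 3, the outcomes violating (1) contribute $o(n^2)$ to the expected number of cross edges. We can therefore fix $f$ satisfying (1) with $e_G(W,Z)\ge(\ell/p-o(1))n^2$.

Conversely, at most $\ell$ of the $p$ numbers $f(x,gy)=gf(x,y)$, $g\in\Gamma$, lie in $S$. So $e_G(W,Z)\le\ell n^2/p$.

**Cliques.** Let $\ell\le p/2$. Suppose that $X\subseteq W$ and $Y\subseteq Z$ together form a clique on $p+\ell+1$ vertices. Transposing $f$ if necessary, we may assume $|X|\ge|Y|$. Since $|X|\le p$,
$$|X|\ge p/2+1\qquad\text{and}\qquad |Y|\ge\ell+1. \tag{2}$$
Label $X$ and $Y$ by Lemma 2(a), with base words $x^*$ and $y^*$.

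We first find $y,y'\in Y$ with
$$\lambda(y')=\omega^m\lambda(y)\quad\text{for some integer }m\text{ with } \ell\le m\le p/2 .$$
This is the pigeonhole step of Katona's circle method [6]. Write the labels of $Y$ as $\omega^j$ with $-p/2<j\le p/2$. If some exponent has $|j|\ge\ell$, pair it with the exponent $0$ of $y^*$. Otherwise we have at least $\ell+1$ distinct exponents in $(-\ell,\ell)$. Two of them are congruent modulo $\ell$, and so differ by exactly $\ell$.

The vector $v=y-\omega^{-m}y'$ is sparse, because $y$ and $\omega^{-m}y'$ are both within distance $r$ of $\lambda(y)y^*$. Since $\ell\le m\le p/2$, the sector $S$ lies in the upper half-plane and $\omega^{-m}S$ lies in the lower half-plane. Every $x\in X$ is adjacent to $y$ and $y'$, so
$$\operatorname{Im}f(x,v)=\operatorname{Im}f(x,y)-\operatorname{Im}\big(\omega^{-m}f(x,y')\big)>2\mu .$$
The vector $x-\lambda(x)x^*$ is also sparse. By (1),
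$$\operatorname{Im}\big(\lambda(x)f(x^*,v)\big)=\operatorname{Im}f(x,v)-\operatorname{Im}f\big(x-\lambda(x)x^*,v\big)>0\qquad\text{for all }x\in X.$$
Thus the $|X|$ distinct $p$-th roots of unity $\lambda(x)$ lie in an open semicircle. This forces $(|X|-1)\cdot2\pi/p<\pi$, contradicting (2).

**General $n$.** Take $k=\lfloor\frac12\log_pn\rfloor$. Blow up each vertex of the graph above into an independent set of size $\lfloor n/p^k\rfloor$ or $\lceil n/p^k\rceil$, so that each side has $n$ vertices. The clique number is unchanged, and the edge densities change by $o(1)$. A $K_p$-free set projects to a $K_p$-free set, so still $\alpha_p=o(n)$.

The resulting graph has $2n$ vertices and $(\ell/p+o(1))n^2$ edges. For $\ell\le p/2$ this gives $\varrho_p(p+\ell+1)\ge\ell/(2p)$, and Theorem 1 is proved. ∎

**Remarks.**

1. The conjecture in [5] also asks for nearly equal cross degrees. For $n=p^k$, every cross degree is at most $\ell n/p$ and their average is $(\ell/p-o(1))n$. So all but $o(n)$ vertices have cross degree $(\ell/p-o(1))n$. Deleting the exceptions before blowing up gives this property too.
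2. Our estimate is $\alpha_p(G)=O(n(\log n)^{-1/5})$. The sphere gives a better rate, but no rate is part of Theorem 1.

## 3. The multipartite construction

The second main result of [7] disproves the periodicity conjecture. Its construction uses products of spheres, a hypergraph sparsification theorem from [1], and a 1-factorisation of a complete graph. The last ingredient requires an even number of parts. We keep the sign-vector structure and the count of nearly antipodal coordinates from [2, 7], but need only Lemmas 2 and 3.

**Theorem 4** (for even $t$, see [7, Theorem 1.3]). *Let $b\ge1$, $t\ge2$ and $a\ge b(t-1)$ be integers. For all large $n$ there is an $n$-vertex $K_{2^a+2^b+t-1}$-free graph $G$ with $\alpha_{2^a}(G)=o(n)$ and an equipartition $V_1,\dots,V_t$ such that each part spans $o(n^2)$ edges and each pair of parts has density $2^{b-a}-o(1)$. Hence*
$$\varrho_{2^a}(2^a+2^b+t-1)\ge2^{b-a}(1-1/t). \tag{3}$$

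*Proof.* Take a set $E$ of size $a+b\ge bt$ and disjoint subsets $P_1,\dots,P_t$ of size $b$. Put $E_i=E\setminus P_i$. Then $|E_i|=a$, and $|E_i\cap E_j|=a-b$ for $i\ne j$.

Let $\Gamma_i=\{\pm1\}^{E_i}$, and let $V_i$ carry a copy of $B(\Gamma_i)$. As before, Lemma 2 gives the bounds on $\alpha_{2^a}$ and on the inner edges. View $x\in V_i$ as a family of rows $x_h\in\{\pm1\}^k$, $h\in E_i$. An element $g\in\Gamma_i$ multiplies row $h$ by $g_h$.

Take independent copies $f_h$, $h\in E$, of the random form. For $i<j$, join $x\in V_i$ to $y\in V_j$ if
$$\operatorname{Re}f_h(x_h,y_h)>\mu\quad\text{for all }h\in E_i\cap E_j .$$

*Density.* Each cross pair is an edge with probability $2^{b-a}-o(1)$. By Lemma 3 with $p=2$, we can fix forms that all satisfy (1) and for which the average density over pairs of parts is at least $2^{b-a}-o(1)$. Adjacency of $x$ and $gy$ determines $a-b$ of the signs of $g$, so no pair of parts has density above $2^{b-a}$. Hence every pair has density $2^{b-a}-o(1)$.

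*Cliques.* Let $X$ be a clique, and label each nonempty $X\cap V_i$ by Lemma 2(a). Let $L_i$ be the set of $h\in E_i$ at which some label of $X\cap V_i$ equals $-1$. The labels are distinct, so $|X\cap V_i|\le2^{|L_i|}$.

Suppose $h\in L_i\cap L_j$ with $i<j$. Then there are $x,x^*\in X\cap V_i$ and $y,y^*\in X\cap V_j$ such that $u=x_h+x^*_h$ and $v=y_h+y^*_h$ are sparse. The four cross edges give $\operatorname{Re}f_h(u,v)>4\mu$, contradicting (1).

So the sets $L_i$ are disjoint. Their sizes are at most $a$ and sum to at most $a+b$. By convexity, $\sum_i2^{|L_i|}$ is largest for the sizes $(a,b,0,\dots,0)$. Thus $|X|\le2^a+2^b+t-2$.

A balanced blow-up, as in Section 2, gives all large $n$. ∎

The bound (3) exceeds the conjectured value $(2^b+t-2)/2^{a+1}$ exactly when $2<t<2^b$. For example, $(a,b,t)=(4,2,3)$ gives $\varrho_{16}(22)\ge1/6>5/32$, which is announced without proof in [7, Section 6].

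The strict inequality is stated in [7, Theorem 1.3] for all even $t>2$, but some restriction is necessary. For $(a,b,t)=(3,1,4)$ it would contradict the bound $\varrho_8(13)\le1/4$ of [5].

## Appendix. Equality in (3)

Theorem 1.3 of [7] also asserts equality in (3) when $t(t-2)\le2^b\le t^2$. For completeness we include the upper bound, following the argument of [5, 7]. Apply it with $p=2^a$ and $s=2^b$. Nothing above depends on it.

**Proposition 5.** *If $p,t\ge2$, $s\ge1$ and $t(t-2)\le s\le t^2$, then $\varrho_p(p+s+t-1)\le\frac sp(1-\frac1t)$.*

*Proof.* Put $q=p+s+t-1$ and choose $1/q\gg\eta\gg\varepsilon\gg\gamma\gg1/n$. Let $G$ be an $n$-vertex $K_q$-free graph with $\alpha_p(G)\le\gamma n$. By Szemerédi's regularity lemma, $G$ has an $\varepsilon$-regular equipartition into at least $1/\varepsilon$ and at most $M(\varepsilon)$ clusters.

Give each $\varepsilon$-regular pair of density $d_{ij}>\eta$ the weight $w_{ij}=\lceil p(d_{ij}-\eta)\rceil$, and set all other $w_{ij}$, including $w_{ii}$, to $0$. For probability vectors $z$, let $Q(z)=\sum_{i,j}w_{ij}z_iz_j$. The uniform vector shows that $2e(G)/n^2\le\max Q/p+2\eta$. It therefore suffices to prove $\max Q\le s(1-1/t)$.

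Take a maximiser whose support has the least possible size $m$. We may assume $m\ge2$. All pairs in the support have positive weight, since $Q$ is affine when mass moves between two clusters with $w_{ij}=0$. If $w$ is the largest of these weights, then $\max Q\le w(1-1/m)$.

Suppose $w+m>s+t$. In the support, take a pair of weight $w$ and $\max(0,s+t-1-w)$ further clusters. Choosing typical vertices one at a time, we find a clique with one vertex in each further cluster, whose common neighbourhoods $A$ and $B$ in the chosen pair each fill at least an $(\eta/2)^q$ fraction of their cluster.

By regularity, at least half the vertices of $A$ have at least $((w-1)/p+\eta/2)|B|$ neighbours in $B$. These vertices contain a $K_p$. Counting edges shows that at least $\eta|B|/2$ vertices of $B$ have $w$ or more neighbours in this $K_p$. At least $\eta|B|/2^{p+1}>\gamma n$ of them share the same $w$ neighbours, and they contain another $K_p$. Altogether we obtain a clique of size at least $(s+t-1-w)+w+p=q$, a contradiction.

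Hence $w\le s+t-m$, and
$$\max Q\le(s+t-m)\Big(1-\frac1m\Big)=s\Big(1-\frac1t\Big)-(m-t)\Big(1-\frac{s+t}{mt}\Big).$$
The last product is nonnegative, because $m$ is an integer and $t(t-1)\le s+t\le t(t+1)$. ∎
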